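\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}
\newtheorem{bsp}[thm]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schauder estimates and the critical order $4/3$]{Schauder estimates for arbitrary L\'evy generators and the critical order $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradient estimates for the transition density of a L\'evy process imply Schauder estimates for its generator $A$. We determine how much of the converse is true, for all L\'evy processes in all dimensions. If $A$ satisfies Schauder estimates of order $\alpha>4/3$, then the process has smooth densities and $\int|\nabla p_t|\,dx\le Mt^{-1/\beta}$ with $\beta=(3\alpha-4)/(\alpha-1)$. This exponent is optimal. For each $\alpha<4/3$ there is a process with Schauder estimates of order $\alpha$ whose transition probabilities are singular at all times. We also find the optimal exponent under a growth bound on the L\'evy measure. The proof uses the nonlinear structure of the domain of $A$, which turns out to be an algebra for every L\'evy process.
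\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with characteristic exponent $\psi$, triplet $(b,Q,\nu)$ and generator $(A,\mc D(A))$ on $C_\infty(\R^d)$. We say that $A$ \emph{satisfies Schauder estimates of order $\alpha>0$} if, for all $\delta\ge0$ and $\varrho\in\R$, there is a constant $L$ such that
\begin{equation}\tag{S$_\alpha$}
f\in\mc D(A),\quad Af+\varrho f=g\in\mc C_b^\delta(\R^d)\quad\Longrightarrow\quad \|f\|_{\mc C_b^{\alpha+\delta}}\le L\big(\|g\|_{\mc C_b^\delta}+\|f\|_\infty\big).
\end{equation}
Here $\mc C^s_b$ is the H\"older--Zygmund space, see Section~\ref{def}. K\"uhn \cite{k1} proved that (S$_\alpha$) follows from two hypotheses on the process. One is the Hartman--Wintner condition
\begin{equation}\tag{HW}
\lim_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|}=\infty,
\end{equation}
which provides smooth transition densities $p_t$ \cite{ks}. The other is the gradient estimate
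\begin{equation}\tag{G$_\alpha$}
\int_{\R^d}|\nabla p_t(x)|\,dx\le Mt^{-1/\alpha},\qquad 0<t\le1 .
\end{equation}
The conclusion concerns an elliptic equation, while the hypotheses concern the parabolic one. This paper answers the following question: how much parabolic regularity does (S$_\alpha$) force?

Schauder estimates for stable and stable-like operators are due to Bass \cite{bass}, Dong \& Kim \cite{dk} and Ros-Oton \& Serra \cite{rs}, among others. Equations with a supercritical drift are treated in \cite{cmp,lz}. The method of \cite{k1} was extended to interior estimates in \cite{k2} and to Feller generators in \cite{k3}, and \cite{ssw} derives gradient estimates from the symbol. In these works the assumptions make the semigroup itself smoothing. In the opposite direction there is a qualitative theorem of Fukushima \cite[Section 4.2]{fot}: a symmetric Markov process with an absolutely continuous resolvent has transition densities. Without symmetry this fails, see \cite{hawkes} and \cite[Section 41]{sato}. The process $X_t=t$ on the line even satisfies (S$_1$). One might expect such examples to disappear as soon as $\alpha>1$, because a drift is then of lower order. They persist up to the order $4/3$, and no further.

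\begin{thm}\label{main}
Let $(X_t)_{t\ge0}$ be any L\'evy process in $\R^d$ whose generator satisfies \textup{(S$_\alpha$)}.
\begin{enumerate}
\item[(i)] If $\alpha>4/3$, then \textup{(HW)} holds and
\[
\int_{\R^d}|\nabla p_t(x)|\,dx\le Mt^{-1/\beta},\qquad 0<t\le 1,\qquad\text{where}\quad \beta=\frac{3\alpha-4}{\alpha-1}.
\]
\item[(ii)] If $1<\alpha<4/3$, then for every $t>0$ and every unit vector $e$ the distribution function of $e\cdot X_t$ is H\"older continuous of order
\[
\sigma=\frac{2(\alpha-1)}{2-\alpha}.
\]
\end{enumerate}
These statements are optimal, already for $d=1$. Neither $\beta$ nor $\sigma$ can be replaced by a larger number. For $\alpha=4/3$, \textup{(HW)} can fail. For every $\alpha<4/3$, the law of $X_t$ can be singular for all $t>0$.
\end{thm}

Part (i) is a special case of a result which takes the size of the small jumps into account. Put
\[
h(R):=R^2\tr Q+\int_{y\ne0}\min\{1,R^2|y|^2\}\,\nu(dy),
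\]
and consider the bound
\begin{equation}\tag{U$_\gamma$}
h(R)\le CR^\gamma,\qquad R\ge1 .
\end{equation}
Every L\'evy process satisfies (U$_2$). If (U$_\gamma$) holds with $\gamma<1$, the process has bounded variation, and we call it \emph{driftless} if it is the sum of its jumps.

\begin{thm}\label{gamma}
Assume \textup{(S$_\alpha$)} and \textup{(U$_\gamma$)}, in one of the following two cases.
\begin{enumerate}
\item[(a)] $1<\alpha\le\gamma\le2$. Put $\displaystyle\beta:=2-\frac{(\gamma-1)(2-\alpha)}{\alpha-1}$.
\item[(b)] $0<\alpha\le\gamma<1$ and the process is driftless. Put $\displaystyle\beta:=2-\frac{(2-\gamma)(1-\alpha)}{1-\gamma}$.
\end{enumerate}
If $\beta>0$, then $\re\psi(\xi)\ge c|\xi|^\beta$ for large $|\xi|$, and \textup{(G$_\beta$)} holds.

Conversely, for all $\alpha<\gamma<2$ as in \textup{(a)} or \textup{(b)} there is a process on the line which satisfies the assumptions and has the following property. If $\beta>0$, then $\limsup_{t\to0}t^{1/\beta}\int|p_t'|\,dx>0$. If $\beta\le0$, then the law of $X_t$ is singular for every $t>0$.
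\end{thm}

\begin{bem}
(i) The critical order is $2\gamma/(\gamma+1)$ in case (a) and $\gamma/(2-\gamma)$ in case (b). The inequality $\alpha\le\gamma$ is automatic in both cases, by Lemma~\ref{block} and \eqref{upper}. In all remaining cases $\alpha\le1$, and the example $X_t=t$ shows that nothing can be concluded.

(ii) If $\gamma=\alpha$, then $\beta=\alpha$. For such processes the hypotheses of K\"uhn's theorem are therefore necessary as well as sufficient.

(iii) The estimate (G$_\alpha$) survives the addition of an independent L\'evy process, but (S$_\alpha$) does not. For the singular examples below, $\re\psi$ is bounded along a sequence $\xi_k\to\infty$. By Theorem~\ref{index}, the difference of two independent copies satisfies no Schauder estimate of any order.
\end{bem}

The idea of the proof is to apply the linear estimate (S$_\alpha$) to the nonlinear expression $e^{inu}$ and to optimize in $n$. This bounds $\nabla u$ in terms of $Au$ and the carr\'e du champ $\Gamma(u)$. For $u=P_tg$, the latter is controlled by a reverse Poincar\'e inequality which holds for all L\'evy processes. That inequality is known, see \cite[Section 4.7]{bgl} for diffusions and Dong, Peszat \& Xu \cite{dpx} for jumps. It also shows that $\mc D(A)$ is always an algebra (Theorem~\ref{algebra}). In \cite{k1} this was proved under the sector condition and $\re\psi(\xi)\asymp|\xi|^\alpha$.

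Section~\ref{proof} contains the proofs of the positive statements. In Section~\ref{crit} we give two criteria for (S$_\alpha$) which do not involve densities. The first identifies the supremum of the admissible orders, for every L\'evy process, as the lower index of $|\psi|$. The second decides (S$_\alpha$) exactly for spectrally one-sided processes. We do not obtain a criterion in terms of the triplet which decides the endpoint order for all processes. Section~\ref{ex} proves optimality.

\section{Basic definitions and notation}\label{def}

We write $\|\cdot\|$ for the supremum norm. The space $C_b^\infty$ consists of the smooth functions with bounded derivatives of all orders, including order zero. Functions are real-valued unless stated otherwise. The constants $c,C>0$ may change from line to line.

\emph{Function spaces:} Fix a Littlewood--Paley sequence $(\varphi_j)_{j\ge0}$ of even Schwartz functions. Thus $\sum_j\hat\varphi_j=1$, $\sup_j\|\varphi_j\|_{L^1}<\infty$, $\hat\varphi_0$ is supported in $\{|\xi|\le2\}$, and $\hat\varphi_j$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. We set $\mc C_b^0:=C_b$. For $s>0$ the H\"older--Zygmund norm satisfies
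\[
\|f\|_{\mc C_b^s}\asymp\sup_{j\ge0}2^{js}\|\varphi_j*f\|,
\]
see \cite[Section 2.5.7]{triebel}. Let $\mc E_R$ be the space of bounded continuous functions whose Fourier transform is supported in $\{R/2\le|\xi|\le2R\}$. Its elements are real analytic and satisfy Bernstein's inequalities \cite[Lemma 2.1]{bcd}
\begin{equation}\label{bern}
c_kR^k\|u\|\le\|\nabla^ku\|\le C_kR^k\|u\|,\qquad u\in\mc E_R .
\end{equation}
We fix an even function $\chi\in C_c^\infty$ which is supported in $\{1/4\le|\xi|\le4\}$ and equals $1$ near $\{1/2\le|\xi|\le2\}$.

\emph{L\'evy processes:} We have $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. The semigroup is $P_tu(x)=\E u(x+X_t)$ and the resolvent is $R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. For $u\in C_b^\infty$ put
\[
Au(x)=b\cdot\nabla u(x)+\tfrac12\tr(Q\nabla^2u(x))+\int_{y\neq0}\big(u(x+y)-u(x)-\nabla u(x)\cdot y\,\mathbf 1_{\{|y|<1\}}\big)\,\nu(dy).
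\]
Then $P_tu-u=\int_0^tP_sAu\,ds$. This formula for $A$ agrees with the generator on $C_\infty^2$, and $C_c^\infty$ is a core \cite[Theorem 31.5]{sato}. The semigroup maps $\mc E_R$ into itself. For $u(x)=\cos(\xi\cdot x)$ with $\xi\neq0$ we have
\begin{equation}\label{cos}
\|Au\|=|\psi(\xi)|,\qquad\|P_tu\|=e^{-t\re\psi(\xi)} .
\end{equation}
Splitting the integral at $|y|=1/R$ and using \eqref{bern} gives
\begin{equation}\label{general}
\|Au\|\le C\Big(R+h(R)+R\int_{1/R<|y|<1}|y|\,\nu(dy)\Big)\|u\|,\qquad u\in\mc E_R,\ R\ge1 .
\end{equation}
Under (U$_\gamma$) we have $\nu(|y|>r)\le Cr^{-\gamma}$ for $r\le1$. If $\gamma<1$, this gives $\int_{|y|\le r}|y|\,\nu(dy)\le Cr^{1-\gamma}$, and a driftless process has $Au(x)=\int(u(x+y)-u(x))\,\nu(dy)$. If $\gamma>1$, or if $\gamma<1$ and the process is driftless, it follows that
\begin{equation}\label{upper}
\|Au\|\le CR^\gamma\|u\|,\qquad u\in\mc E_R,\ R\ge1 .
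\end{equation}

\emph{Carr\'e du champ:} For $u\in C_b^\infty$ define an element of the Hilbert space $\mc H=\R^d\oplus L^2(\nu)$ by
\[
Du(x):=\big(Q^{1/2}\nabla u(x),\ u(x+\cdot)-u(x)\big).
\]
Put $\Gamma(u,v):=\langle Du,Dv\rangle_{\mc H}$ and $\Gamma(u):=\Gamma(u,u)$. A direct computation shows that
\begin{equation}\label{leib}
A(uv)=u\,Av+v\,Au+\Gamma(u,v).
\end{equation}

\section{From Schauder estimates to gradient estimates}\label{proof}

We begin by reformulating (S$_\alpha$).

\begin{lem}\label{block}
For $\alpha>0$, each of the following statements is equivalent to \textup{(S$_\alpha$)}.
\begin{enumerate}
\item[(i)] $\mc D(A)\subseteq\mc C_b^\alpha$.
\item[(ii)] $\|u\|_{\mc C_b^\alpha}\le C(\|Au\|+\|u\|)$ for all $u\in C_b^\infty$.
\item[(iii)] There are $c>0$ and $R_0\ge1$ such that $\|Au\|\ge cR^\alpha\|u\|$ for all $u\in\mc E_R$ and $R\ge R_0$.
\end{enumerate}
\end{lem}

\begin{proof}
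Taking $\delta=0$ in (S$_\alpha$) gives (i).

Assume (i). By the closed graph theorem, the inequality in (ii) holds on $\mc D(A)$. Let $u\in C_b^\infty$ and $\eta_n:=\eta(\cdot/n)$, where $\eta\in C_c^\infty$, $0\le\eta\le1$ and $\eta(0)=1$. Dominated convergence shows that $\|A\eta_n\|\to0$ and $\|\Gamma(\eta_n)\|\to0$. By \eqref{leib} and the Cauchy--Schwarz inequality, $\limsup_n\|A(u\eta_n)\|\le\|Au\|$. Since $u\eta_n\to u$ boundedly and pointwise, (ii) follows.

For $u\in\mc E_R$ and $R\geq1$ we have $R^\alpha\|u\|\le C\|u\|_{\mc C_b^\alpha}$. Hence (ii) implies (iii).

Finally, assume (iii), and let $f\in\mc D(A)$ solve $Af+\varrho f=g$. For $j\ge1$ the function $f_j:=\varphi_j*f$ lies in $\mc E_{2^j}$ and solves $Af_j=\varphi_j*g-\varrho f_j$. For large $j$ we obtain
\[
(c2^{j\alpha}-|\varrho|)\|f_j\|\le\|\varphi_j*g\|\le C2^{-j\delta}\|g\|_{\mc C_b^\delta}.
\]
For the finitely many other $j$ we use $\|f_j\|\le C\|f\|$. This proves (S$_\alpha$).
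\end{proof}

By (iii) and \eqref{upper} with $\gamma=2$, the order $\alpha$ never exceeds $2$. The next lemma is the reverse Poincar\'e inequality mentioned in the introduction. We include its short proof.

\begin{lem}\label{rp}
For every L\'evy process, $g\in C_b^\infty$ and $t>0$, we have $\|\Gamma(P_tg)\|\le\|g\|^2/t$.
\end{lem}

\begin{proof}
Since $DP_su(x)=\E\,Du(x+X_s)$, Jensen's inequality gives $\Gamma(P_su)\le P_s\Gamma(u)$. By \eqref{leib},
\[
\frac{d}{ds}P_s\big((P_{t-s}g)^2\big)=P_s\Gamma(P_{t-s}g)\ge\Gamma(P_tg).
\]
Integrating over $(0,t)$ yields $t\,\Gamma(P_tg)\le P_t(g^2)-(P_tg)^2\le\|g\|^2$.
\end{proof}

\begin{thm}\label{algebra}
The domain $\mc D(A)$ of every L\'evy generator is an algebra. Every $f\in\mc D(A)$ is continuously differentiable along the range of $Q$ and satisfies
\begin{equation}\label{landau}
|Q^{1/2}\nabla f(x)|^2+\int_{y\neq0}\big(f(x+y)-f(x)\big)^2\,\nu(dy)\le8\,\|f\|\,\|Af\|,\qquad x\in\R^d .
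\end{equation}
The product rule \eqref{leib} holds for all $u,v\in\mc D(A)$.
\end{thm}

\begin{proof}
For $u\in C_c^\infty$ write $u=P_tu-\int_0^tP_sAu\,ds$. By Lemma~\ref{rp},
\[
\|Du(x)\|_{\mc H}\le t^{-1/2}\|u\|+2t^{1/2}\|Au\| .
\]
Minimizing over $t$ gives \eqref{landau} for $u$.

Let $f,g\in\mc D(A)$, and choose $f_n,g_n\in C_c^\infty$ converging to them in the graph norm. By \eqref{landau} for $f_n-f_m$, the functions $Df_n$ converge uniformly in $\mc H$. Since also $f_n\to f$ uniformly, $f$ has the stated derivatives and the limit is $Df$. The same holds for $g$. Now \eqref{leib} shows that $A(f_ng_n)$ converges uniformly to $fAg+gAf+\Gamma(f,g)$. As $A$ is closed, the proof is complete.
\end{proof}

The following inequality is the key step.

\begin{prop}\label{key}
Assume \textup{(S$_\alpha$)} with $\alpha>1$. There is a constant $C$ such that
\[
\big(n\|\nabla u\|\big)^\alpha\le C\big(1+n\|Au\|+n^2\|\Gamma(u)\|\big)\qquad\text{for all }u\in C_b^\infty,\ n>0 .
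\]
\end{prop}

\begin{proof}
Write $\delta_y:=u(x+y)-u(x)$. Then
\[
e^{-inu(x)}A(e^{inu})(x)=in\,Au(x)-\frac{n^2}2|Q^{1/2}\nabla u(x)|^2+\int_{y\neq0}\big(e^{in\delta_y}-1-in\delta_y\big)\,\nu(dy).
\]
Consequently $|A(e^{inu})|\le n|Au|+\frac{n^2}2\Gamma(u)$. Let $w$ be $\cos(nu)$ or $\sin(nu)$. By Lemma~\ref{block}(ii),
\[
\|w\|_{\mc C_b^\alpha}\le C\big(1+n\|Au\|+n^2\|\Gamma(u)\|\big).
\]
Since $\|w\|\le1$ and $\alpha>1$,
\[
\|\nabla w\|\le C\sum_{j\ge0}2^j\min\big\{1,2^{-j\alpha}\|w\|_{\mc C_b^\alpha}\big\}\le C\|w\|_{\mc C_b^\alpha}^{1/\alpha}.
\]
It remains to note that $|\nabla\cos(nu)|^2+|\nabla\sin(nu)|^2=n^2|\nabla u|^2$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{gamma} and of Theorem~\ref{main}(i)]
We first show that there is a constant $C_1$ with
\begin{equation}\label{decay}
\|P_tg\|^2\le\frac{C_1}{tR^\beta}\,\|g\|^2,\qquad g\in\mc E_R,\ R\ge R_0,\ t>0 .
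\end{equation}
Let $\|g\|=1$, $u:=P_tg$ and $m:=\|u\|$. We may assume $m>0$. Note that $u\in\mc E_R$, and that $\|\Gamma(u)\|\le1/t$ by Lemma~\ref{rp}.

\emph{Case} (a). By \eqref{bern} and \eqref{upper}, $\|\nabla u\|\ge cRm$ and $\|Au\|\le CR^\gamma m$. Apply Proposition~\ref{key} with $n=z/(Rm)$. For some $C_0\ge1$ and all $z>0$ we obtain
\[
z^\alpha\le C_0\Big(1+zR^{\gamma-1}+\frac{z^2}{tR^2m^2}\Big).
\]
Choose $z=(4C_0R^{\gamma-1})^{1/(\alpha-1)}\ge1$. Then $C_0(1+zR^{\gamma-1})\le z^\alpha/2$. Hence $m^2\le2C_0z^{2-\alpha}/(tR^2)$, which is \eqref{decay}.

\emph{Case} (b). Split the integral defining $Au$ at $|y|=r\le1$. We use \eqref{bern} for the small jumps and the Cauchy--Schwarz inequality for the large ones. Together with Lemma~\ref{block}(iii), this gives
\[
cR^\alpha m\le\|Au\|\le CRm\,r^{1-\gamma}+Cr^{-\gamma/2}t^{-1/2}.
\]
Choose $r^{1-\gamma}=\kappa R^{\alpha-1}$, with $\kappa\le1$ so small that the first term on the right is at most half the left-hand side. Then $m^2\le CR^{-2\alpha}r^{-\gamma}/t$. Since $2\alpha-\gamma(1-\alpha)/(1-\gamma)=\beta$, this is \eqref{decay}.

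Now let $\beta>0$. By \eqref{decay}, $P_\tau$ has norm at most $1/e$ on $\mc E_R$ for $\tau=e^2C_1R^{-\beta}$. The semigroup property gives
\[
\|P_tg\|\le e^{1-ctR^\beta}\|g\|,\qquad g\in\mc E_R,\ R\ge R_0,\ t>0 .
\]
Taking $g(x)=\cos(\xi\cdot x)$ and letting $t\to\infty$, we get $\re\psi(\xi)\ge c|\xi|^\beta$ for $|\xi|\ge R_0$ from \eqref{cos}. In particular (HW) holds, and $X_t$ has a smooth density. For $g\in C_c^\infty$ and $t\le1$,
\[
\|\nabla P_tg\|\le C\sum_{j\ge0}2^j\|P_t(\varphi_j*g)\|\le C\Big(1+\sum_{j\ge0}2^je^{-ct2^{j\beta}}\Big)\|g\|\le Ct^{-1/\beta}\|g\| .
\]
As $\nabla P_tg(0)=-\int g\,\nabla p_t\,dx$, this proves (G$_\beta$). Theorem~\ref{main}(i) is case (a) with $\gamma=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Applying Lemma~\ref{block}(iii) to functions of $e\cdot x$ shows that the generator of $(e\cdot X_t)_{t\geq0}$ satisfies (S$_\alpha$). So we may assume $d=1$. Since $\alpha>1$, the process is not a pure drift, and hence $h(R)\ge h(1)>0$ for $R\ge1$.

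\emph{Step 1: a lower bound for $\re\psi$.} We have $h(R)\le R^2h(1)$. By the Cauchy--Schwarz inequality, $\int_{1/R<|y|<1}|y|\,\nu(dy)\le\sqrt{h(1)h(R)}$. Thus \eqref{cos} and \eqref{general} give $|\psi(\xi)|\le C|\xi|\sqrt{h(|\xi|)}$ for $|\xi|\ge1$. The function $u(x)=\cos(\xi x)$ satisfies $\Gamma(u)\le2\re\psi(\xi)$. Proposition~\ref{key} with $n=z/|\xi|$ therefore yields
\[
z^\alpha\le C\Big(1+z\sqrt{h(|\xi|)}+z^2\,\frac{\re\psi(\xi)}{\xi^2}\Big),\qquad z>0.
\]
Choosing $z=Kh(|\xi|)^{1/(2\alpha-2)}$ with a large constant $K$, we find
\begin{equation}\label{repsi}
\re\psi(\xi)\ge c\,\xi^2\,h(|\xi|)^{-1/\sigma},\qquad|\xi|\ge1 .
\end{equation}

\emph{Step 2: an integrated bound.} We recall Esseen's argument \cite{esseen} for
\begin{equation}\label{ess}
\int_{-\rho}^\rho e^{-t\re\psi(\xi)}\,d\xi\le\frac{C\rho}{\sqrt{t\,h(\rho)}},\qquad \rho,t>0.
\end{equation}
Let $\pi$ be the probability measure $h(\rho)^{-1}\big(\rho^2Q\,\delta_0+\min\{1,\rho^2y^2\}\,\nu\big)$. Put
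\[
k(0,\xi):=\frac{\xi^2}{2\rho^2},\qquad k(y,\xi):=\frac{1-\cos y\xi}{\min\{1,\rho^2y^2\}}\quad(y\neq0).
\]
Then $\re\psi(\xi)=h(\rho)\int k(y,\xi)\,\pi(dy)$. For every $y$ and $s>0$ we have $\int_{-\rho}^\rho e^{-sk(y,\xi)}\,d\xi\le C\rho s^{-1/2}$. For $|y|\le1/\rho$ this follows from $k\ge\xi^2/(3\rho^2)$. For $|y|>1/\rho$ it follows by integrating over each period of the cosine. Jensen's inequality now gives \eqref{ess}.

\emph{Step 3: conclusion.} Let $\rho\ge2$ and $w:=t\rho^2h(\rho)^{-1/\sigma}$. Write $e^{-t\re\psi}$ as the square of $e^{-t\re\psi/2}$. Apply \eqref{repsi} to one factor and \eqref{ess} to the other. As $h$ is increasing,
\[
\int_{\rho/2\le|\xi|\le\rho}e^{-t\re\psi(\xi)}\,d\xi\le\frac{C\rho\,e^{-cw}}{\sqrt{t\,h(\rho)}}=Ct^{-(1+\sigma)/2}\rho^{1-\sigma}w^{\sigma/2}e^{-cw}\le Ct^{-(1+\sigma)/2}\rho^{1-\sigma}.
\]
Since $\sigma<1$, we can sum over dyadic $\rho$. By Esseen's concentration inequality \cite{esseen}, for $r\le1$,
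\[
\sup_x\Pp(|X_t-x|\le r)\le Cr\int_{|\xi|\le1/r}|\E e^{i\xi X_t}|\,d\xi\le C\big(r+t^{-(1+\sigma)/2}r^\sigma\big).\qedhere
\]
\end{proof}

\section{Schauder estimates without densities}\label{crit}

The gradient estimate depends on the real part of $\psi$. The first criterion shows that the elliptic regularity is governed by its modulus.

\begin{thm}\label{index}
Let $(X_t)_{t\geq0}$ be any L\'evy process in $\R^d$ and $\alpha>0$. If \textup{(S$_\alpha$)} holds, then $|\psi(\xi)|\ge c|\xi|^\alpha$ for large $|\xi|$. If $|\psi(\xi)|\ge c|\xi|^\alpha\log|\xi|$ for large $|\xi|$, then \textup{(S$_\alpha$)} holds. In particular,
\[
\sup\{\alpha\ge0;\ \mc D(A)\subseteq\mc C_b^\alpha\}=\liminf_{|\xi|\to\infty}\frac{\log(1+|\psi(\xi)|)}{\log|\xi|}.
\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{cos} and Lemma~\ref{block}(iii). For the second we verify Lemma~\ref{block}(iii). Removing the jumps of size at least $1$ changes $A$ by a bounded operator and $\psi$ by a bounded function. We may therefore assume $\E|X_t|^2\le C(t+t^2)$.

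Let $R$ be large and $\lambda:=c'R^\alpha\log R$, where $c'$ is so small that $|\psi|\ge e\lambda$ on the support of $\chi(\cdot/R)$. Put $J:=\lambda R_\lambda$ and $n:=\lceil d\log R\rceil\le\lambda$. Then $J^nu(x)=\E u(x+X_T)$, where $T$ is an independent sum of $n$ independent exponential times of rate $\lambda$. On $\mc E_R$, the operator $J^n$ is convolution with the kernel $k$ whose Fourier multiplier is
\[
\chi(\xi/R)\Big(\frac\lambda{\lambda+\psi(\xi)}\Big)^n.
\]
As $\re\psi\ge0$, we have $|\lambda+\psi|\ge|\psi|$, so $\|k\|_{L^2}\le CR^{d/2}e^{-n}$. As $\E T\le1$ and $\E T^2\le2$, we have $\int|x|^2|k(x)|\,dx\le C$. Splitting at $|x|=\rho$ gives
\[
\|k\|_{L^1}\le C(\rho R)^{d/2}e^{-n}+C\rho^{-2}.
\]
This is at most $1/2$ for a fixed large $\rho$ and all large $R$. Finally, $J$ is a contraction and $u-Ju=-R_\lambda Au$. For $u\in\mc E_R$ we conclude that
\[
\|u\|\le2\|u-J^nu\|\le\frac{2n}\lambda\|Au\|\le CR^{-\alpha}\|Au\|.\qedhere
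\]
\end{proof}

If all jumps have the same sign, no logarithm is needed. The proof uses a maximum principle for functions with spectrum in an annulus, in the spirit of Wang \& Zhang \cite{wz} and Li \& Zhao \cite{lz}. Here it is applied to the derivative of the function.

\begin{prop}\label{onesided}
Let $d=1$ and $\alpha>1$, and assume $\nu((-\infty,0))=0$. Then \textup{(S$_\alpha$)} holds if, and only if,
\[
H(R):=QR^2+\int_{(0,1)}\min\{R^2y^2,Ry\}\,\nu(dy)\ge cR^\alpha\qquad\text{for large }R .
\]
\end{prop}

\begin{proof}
On $\mc E_R$, the drift and the jumps of size at least $1$ contribute an operator of norm $O(R)$. They do not affect Lemma~\ref{block}(iii), and we discard them. It then suffices to prove that $\|Au\|\asymp H(R)\|u\|$ on $\mc E_R$. The upper bound follows from \eqref{bern}.

For the lower bound we rescale to $R=1$. We have to show that
\[
Au(x)=\frac Q2u''(x)+\int_{(0,\infty)}\int_0^y\big(u'(x+s)-u'(x)\big)\,ds\,\nu(dy)
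\]
satisfies $\|Au\|\ge c\,\big(Q+\int\min\{y^2,y\}\,\nu(dy)\big)\|u\|$ on $\mc E_1$, with an absolute constant $c$. We normalize $u$ so that $\|u'\|=\sup u'=1$. For $\kappa\in(0,1)$ put
\[
H_1:=Q+\int_{(0,\kappa]}y^2\,\nu(dy),\qquad H_2:=\int_{(\kappa,\infty)}y\,\nu(dy).
\]
Taylor's formula gives $\|Au-\frac12H_1u''\|\le C\kappa H_1+2H_2$. By \eqref{bern}, we can fix an absolute constant $\kappa$ such that
\begin{equation}\label{h1}
\|Au\|\ge c_1H_1-2H_2 .
\end{equation}

By \eqref{bern} and the Arzel\`a--Ascoli theorem, the set $\mc K:=\{v\in\mc E_1;\ \|v'\|\le1\}$ is compact for locally uniform convergence of all derivatives. We claim that
\begin{equation}\label{flat}
\int_0^y(1-v'(s))\,ds\ge c_2y\qquad\text{for all }v\in\mc K,\ y\ge\kappa .
\end{equation}
For large $y$ this holds because $\|v\|\le C$. For the remaining $y$ it suffices to bound $\int_0^\kappa(1-v')\,ds$ from below. If this integral vanished, analyticity would give $v'\equiv1$, which is impossible for bounded $v$. By compactness it has a positive minimum on $\mc K$, and \eqref{flat} follows.

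Choose $x_n$ with $u'(x_n)\to1$. A subsequence of $u(x_n+\cdot)$ converges to some $v\in\mc K$. Then $v'(0)=1=\max v'$ and $v''(0)=0$. Dominated convergence gives $|Av(0)|\le\|Au\|$. By \eqref{flat},
\[
\|Au\|\ge-Av(0)=\int_{(0,\infty)}\int_0^y(1-v'(s))\,ds\,\nu(dy)\ge c_2H_2 .
\]
Together with \eqref{h1}, this yields $\|Au\|\ge c(H_1+H_2)$. Since $\|u\|\le C$ and $H_1+H_2\ge Q+\int\min\{y^2,y\}\,\nu(dy)$, the proof is complete.
\end{proof}

\section{Optimality of the exponents}\label{ex}

Our examples have lacunary, discrete L\'evy measures, as do the classical singular laws of Orey \cite{orey}. The difference is that the jumps are not symmetric. They keep $X_t$ close to a fine lattice, and the lattice moves fast enough for the resolvent to be smoothing.

Suppose that a process on the line satisfies
\begin{equation}\label{reson}
\re\psi(\xi_k)\le C\xi_k^\beta\qquad\text{for a sequence }\xi_k\to\infty .
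\end{equation}
If $\beta>0$, then at the times $t=\xi_k^{-\beta}$ any smooth density satisfies
\[
\int|p_t'|\,dx\ge\xi_k\,e^{-t\re\psi(\xi_k)}\ge e^{-C}t^{-1/\beta}.
\]
If $\beta\le0$, the characteristic function of $X_t$ does not vanish at infinity, so $X_t$ has no density. For $Q=0$ and an infinite discrete L\'evy measure, the law of $X_t$ is either absolutely continuous or continuous singular \cite[Theorem 27.16]{sato}. It is therefore singular. To complete the proof of Theorem~\ref{gamma}, it remains to find such processes which satisfy (S$_\alpha$), (U$_\gamma$) and \eqref{reson}.

In the first two examples the triplet is $(0,0,\nu)$ with
\[
\nu=\sum_{k\ge1}s_k\eps_k^{-2}\delta_{\eps_k},\qquad\eps_k=2^{-n_k},
\]
where $1\le n_1<n_2<\dots$ are integers and $\sum_ks_k<\infty$. For $1/\eps_k\le R\le1/\eps_{k+1}$ and $1<\alpha<2$,
\begin{equation}\label{amgm}
H(R)\ge\frac{s_k}{\eps_k}R+s_{k+1}R^2\ge\Big(\frac{s_k}{\eps_k}\Big)^{2-\alpha}s_{k+1}^{\alpha-1}R^\alpha .
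\end{equation}
Put $\xi_k:=2\pi/\eps_k$. For $j\le k$ the product $\eps_j\xi_k$ is a multiple of $2\pi$, and so
\begin{equation}\label{lattice}
\re\psi(\xi_k)\le\frac{\xi_k^2}2\sum_{j>k}s_j .
\end{equation}

\begin{bsp}\label{ex1}
Let $1<\alpha<\gamma<2$, and let $\beta$ be as in Theorem~\ref{gamma}(a). Put
\[
q:=\frac{(\gamma-1)(2-\alpha)}{(\alpha-1)(2-\gamma)}=\frac{2-\beta}{2-\gamma}>1 .
\]
Choose $n_1\ge1/(q-1)$, $n_{k+1}:=\lfloor qn_k\rfloor$ and $s_k:=\eps_k^{2-\gamma}$. Then $\eps_k^q\le\eps_{k+1}\le2\eps_k^q$. Since $\nu\le\sum_n2^{n\gamma}\delta_{2^{-n}}$, the bound (U$_\gamma$) holds. By the choice of $q$, the right-hand side of \eqref{amgm} is at least $R^\alpha$. Proposition~\ref{onesided} therefore gives (S$_\alpha$). Finally,
\[
\sum_{j>k}s_j\le C\eps_{k+1}^{2-\gamma}\le C\eps_k^{2-\beta},
\]
so \eqref{lattice} gives \eqref{reson}.
\end{bsp}

\begin{bsp}\label{ex2}
Let $\alpha=4/3$. Put $n_0:=0$ and $s_1:=1$. Given $s_k$, choose an integer $n_k>n_{k-1}$ with $n_k\ge s_k^{-3}$, and put $s_{k+1}:=\eps_k^2s_k^{-2}$. Since $4^{-n}\le1/(2n)$, we have $s_{k+1}\le s_k/2$. The right-hand side of \eqref{amgm} equals $R^{4/3}$, so (S$_{4/3}$) holds. By \eqref{lattice},
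\[
\re\psi(\xi_k)\le4\pi^2s_k^{-2}\le4\pi^2n_k^{2/3}=o(\log\xi_k).
\]
Thus (HW) fails. Moreover, $\xi_k|\E e^{i\xi_kX_t}|\to\infty$ for every $t>0$, so $X_t$ never has a density with an integrable derivative.
\end{bsp}

\begin{bsp}\label{ex3}
Let $0<\alpha<\gamma<1$, let $\beta$ be as in Theorem~\ref{gamma}(b), and put $\theta:=(1-\alpha)/(1-\gamma)>1$. Let $K\ge1$ be large and $\kappa\in(0,1/2]$ small; both are fixed below. Choose integers $1\le J_1<L_1<J_2<L_2<\dots$ with
\[
L_k=\lfloor\theta J_k\rfloor,\qquad K\sum_{l<k}2^{\gamma L_l}\le2^{\alpha J_k}.
\]
Let $\mc J$ be the set of positive integers which lie in none of the open intervals $(J_k,L_k)$. Consider the driftless process with L\'evy measure
\[
\nu=\sum_{j\in\mc J}2^{\alpha j}\big(\delta_{2^{-j}}+\delta_{-2^{-j}}\big)+K\sum_{k\ge1}2^{\gamma L_k}\delta_{2^{-L_k}} .
\]
It satisfies (U$_\gamma$). The atoms of modulus at least $2^{-J_k}$ do not contribute to $\re\psi$ at $\xi_k:=2\pi2^{J_k}$. Hence
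\[
\re\psi(\xi_k)\le C\xi_k^2\,2^{-(2-\gamma)L_k}\le C\xi_k^{2-(2-\gamma)\theta}=C\xi_k^\beta,
\]
which is \eqref{reson}. We verify Lemma~\ref{block}(iii) for $u\in\mc E_R$ with $R\ge1$.

Suppose first that $2^{J_k}\le2R\le\kappa2^{L_k}$ for some $k$. The atoms of modulus at most $2^{-L_k}$ have signed first moment
\[
a:=K\sum_{l\ge k}2^{-(1-\gamma)L_l}\ge K2^{-(1-\alpha)J_k}\ge K(2R)^{\alpha-1}.
\]
Their second moment is at most $C2^{-L_k}a\le C\kappa a/R$. All other atoms have total mass at most $C2^{\alpha J_k}\le CaR/K$. In these two bounds $C$ does not depend on $K$ or $\kappa$. By Taylor's formula and \eqref{bern},
\[
\|Au-au'\|\le C(\kappa+K^{-1})\,aR\,\|u\| .
\]
Fixing $\kappa$ small and $K$ large, we get $\|Au\|\ge caR\|u\|\ge cR^\alpha\|u\|$.

For every other $R$ there is $j\in\mc J$ with $r:=2^{-j}R\in[\kappa/2,1/2]$. The compound Poisson process with jumps $\pm2^{-j}$, each at rate $2^{\alpha j}$, is an independent summand of $(X_t)_{t\geq0}$. At time $t=s2^{-\alpha j}$ its semigroup acts on $\mc E_R$ through the multiplier $m_s(\xi/R)$, where
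\[
m_s(\eta):=\chi(\eta)\exp\big(-2s(1-\cos r\eta)\big).
\]
As $s\to\infty$, $m_s$ tends to zero in the Schwartz space, uniformly in $r\in[\kappa/2,1/2]$. For a fixed large $s$ we therefore have $\|P_tu\|\le\|u\|/2$. It follows that
\[
\|u\|\le2\|u-P_tu\|\le2t\|Au\|\le CR^{-\alpha}\|Au\| .
\]
\end{bsp}

Examples~\ref{ex1} and \ref{ex3} complete the proof of Theorem~\ref{gamma}.

\begin{proof}[Proof of the optimality in Theorem~\ref{main}]
Fix $\alpha\in(1,2)$ and let $\gamma\uparrow2$ in Example~\ref{ex1}. Its exponent $\beta$ decreases to $(3\alpha-4)/(\alpha-1)$. Hence the exponent in Theorem~\ref{main}(i) cannot be increased. For $\alpha=2$ the same is shown by Brownian motion. The case $\alpha=4/3$ is Example~\ref{ex2}.

If $1<\alpha<4/3$, then $\beta<0$ for $\gamma$ close to $2$, and all laws are singular. This also covers $\alpha\le1$, because (S$_\alpha$) implies the estimates of every lower order by Lemma~\ref{block}(i).

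It remains to treat $\sigma$. In Example~\ref{ex1}, fix $t>0$ and write $X_t=Y+Z$, where $Y$ is the compensated sum of the jumps of size at least $\eps_k$. Then $Y$ takes its values in a coset of $\eps_k\mathbb Z$. Moreover, $\E Y^2\le Ct$ and $\E Z^2\le Ct\,\eps_k^{2-\beta}$. By Chebyshev's inequality, with probability at least $1/2$ the variable $X_t$ lies within distance $r_k:=C\eps_k^{1-\beta/2}$ of a fixed set of at most $C/\eps_k$ points. Thus some interval of length $2r_k$ has probability at least $c\eps_k$. The H\"older exponent of the distribution function is therefore at most
\[
\frac2{2-\beta}=\frac\sigma{\gamma-1},
\]
and this tends to $\sigma$ as $\gamma\uparrow2$.
\end{proof}

\end{document}
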